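# Conforming, exactly divergence-free finite elements for Stokes flow in bodies of revolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct $H^1$-conforming, pointwise divergence-free finite elements of arbitrarily high order for the axisymmetric Stokes problem on unstructured meshes. For every load in $H^{-1}$, the velocity error is bounded by a constant times the best-approximation error. The bound has no pressure term or consistency term and needs no regularity assumption. We obtain the same bound with the lowest-order Bernardi–Raugel unknowns. The construction extends to all azimuthal Fourier modes, with error constants independent of the mode. This gives a divergence-free Fourier–finite element method of optimal order for fully three-dimensional flows.

## 1. Introduction

A Stokes discretization is *pressure-robust* if gradient forces do not affect the discrete velocity. Elements that are divergence-free in Cartesian coordinates lose this property in cylindrical coordinates, where the conserved quantity is the flux $ru$.

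### Previous results

The best result we know on unstructured meshes is due to Lederer, Lehrenfeld, Merdon and van Beeck [1]. They treat axisymmetric flow without swirl, using the lowest-order Bernardi–Raugel pair and an $H(\mathrm{div})$-conforming reconstruction of the flux that vanishes on the axis. They assume a square-integrable load $f$ and $H^{1+\sigma}\times H^\sigma$ elliptic regularity, and prove

$$
|u-u_h|_1\lesssim \inf_{v_h}|u-v_h|_1+\nu^{-1}\|h_{\mathcal T}^{\sigma}\,\mathcal Hf\|+\nu^{-1}\|h_{\mathcal T}^{1-\epsilon}\,\mathcal Hf\| . \tag{1.1}
$$

Here $|\cdot|_1$ is the energy norm, $\|\cdot\|$ is the $r$-weighted $L^2$ norm, $h_{\mathcal T}$ is the local mesh size, and $\mathcal H$ is the Helmholtz projector. The infimum is over discretely divergence-free fields. One may take $\epsilon=0$ for their BDM reconstruction and any $\epsilon>0$ for their Raviart–Thomas reconstruction.

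According to [1], exactly divergence-free axisymmetric elements were available only on structured meshes; see for example [2]. A divergence-free spectral method in a cylinder is given in [3]. Taylor–Hood type methods are analysed in [4, 5] and, for general Fourier modes, in [6]. They are not pressure-robust.

### New results

1. **Theorem 1** gives conforming, exactly divergence-free elements of arbitrarily high order on barycentric refinements of any shape-regular mesh. Only the best-approximation term of (1.1) remains, and both hypotheses of (1.1) are removed.
2. **Theorem 2** gives the same improvement with the Bernardi–Raugel spaces used in [1].
3. **Theorem 3 and Corollary 4** remove the assumption that the flow is axisymmetric, with constants independent of the Fourier mode.

The idea of working with a polynomial flux that vanishes on the axis comes from [1]. We combine it with the Scott–Vogelius pair on barycentric refinements [7, 8]. The discrete form in Theorem 2 adapts the Cartesian construction of Kreuzer and Zanotti [9]. The main new tools are a local right inverse of the divergence that respects the axis conditions of every mode (Lemma 9), and a global right inverse with explicit dependence on the mode (Proposition 10).

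## 2. Setting and main results

### The continuous problem

Let $\Omega\subset\{(r,z):r>0\}$ be a bounded connected Lipschitz polygon. Assume that $\Gamma_0=\overline\Omega\cap\{r=0\}$ is empty or a finite union of segments of positive length. Let $\Gamma$ be the closure of $\partial\Omega\setminus\Gamma_0$. The body of revolution $D\subset\mathbb R^3$ is then a Lipschitz domain. The facts recalled in this subsection can be found in [10, 11].

Fix $n\in\mathbb Z$. For complex-valued $v=(v_r,v_\theta,v_z)$ and $q$ on $\Omega$, put

$$\check v=(v_re_r+v_\theta e_\theta+v_ze_z)e^{in\theta},\qquad \check q=qe^{in\theta}.$$

For $S\subset\overline\Omega$ with solid of revolution $\check S$, put

$$(w,w')_S=\int_S w\cdot\overline{w'}\,r,\qquad \|w\|_S^2=(w,w)_S,\qquad |w|_{j,S}^2=\frac1{2\pi}\int_{\check S}|\nabla_x^j\check w|^2dx .$$

Planar integrals are with respect to $dr\,dz$, and we omit $S$ when $S=\Omega$. The symbol $\nabla_x$ is the Cartesian gradient in $\mathbb R^3$, while $\nabla=(\partial_r,\partial_z)$. The frame $e_r,e_\theta,e_z$ is constant on each meridian half-plane, so $\|\nabla^jw\|_S\le|w|_{j,S}$.

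The energy and the divergence are

$$|v|_{1,S}^2=\|\nabla v\|_S^2+\|r^{-1}J_nv\|_S^2,\qquad J_nv=(inv_r-v_\theta,\ inv_\theta+v_r,\ inv_z),$$

$$\operatorname{div}_nv=\frac{\partial_r(rv_r)+\partial_z(rv_z)+inv_\theta}{r}=\partial_rv_r+\partial_zv_z+\frac{(J_nv)_\theta}{r}.$$

In particular $\|\operatorname{div}_nv\|_S\le\sqrt3\,|v|_{1,S}$. The matrix $J_n$ is skew-Hermitian, with eigenvalues $in$ and $i(n\pm1)$.

Let $V^n=\{v:\check v\in H^1_0(D)^3\}$. Equivalently, $\|v\|$, $\|\nabla v\|$ and $\|r^{-1}J_nv\|$ are finite and $v=0$ on $\Gamma$. Let $a$ be the inner product of $|\cdot|_1$. Let $Q^n=\{q:\|q\|<\infty\}$, with the extra condition $\int_\Omega qr=0$ when $n=0$.

Given $\nu>0$ and a bounded antilinear functional $f$ on $V^n$, the Stokes problem is to find $(u,p)\in V^n\times Q^n$ with

$$\nu a(u,v)-(p,\operatorname{div}_nv)=\langle f,v\rangle,\qquad(\operatorname{div}_nu,q)=0\qquad\forall (v,q)\in V^n\times Q^n. \tag{2.1}$$

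For $n=0$ the $\theta$-component decouples, and the remaining problem is the one studied in [1].

The divergence $H^1_0(D)^3\to L^2_0(D)$ has a bounded right inverse. Projecting onto the $n$-th mode gives

$$\forall q\in Q^n\ \ \exists w\in V^n:\qquad \operatorname{div}_nw=q,\qquad |w|_1\le C(D)\|q\|. \tag{2.2}$$

### The elements

Let $\mathcal T$ be a conforming triangulation of $\Omega$ by closed triangles. Let $\mathcal K$ be obtained by splitting each triangle into three at its barycentre. For a triangle $T$ write $h_T=\operatorname{diam}T$ and $r_T=\max_Tr$, and let $h=\max_{T\in\mathcal T}h_T$. For $T\in\mathcal T$, let $\mu_T$ be the hat function on $\mathcal K$ of the barycentre of $T$.

Fix $k\ge2$ and define

$$
\begin{aligned}
V_h^n&=\{v\in C(\overline\Omega)^3:\ rv_r,\,rv_z\in\mathbb P_{k+1}(K),\ v_\theta\in\mathbb P_k(K)\ \ \forall K\in\mathcal K;\quad v|_\Gamma=0,\ J_nv|_{\Gamma_0}=0\},\\
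Q_h&=\{q\in L^\infty(\Omega):\ rq\in\mathbb P_k(K)\ \ \forall K\in\mathcal K\},\qquad Q_h^n=Q_h\cap Q^n .
\end{aligned}
$$

Thus $(rv_r,v_\theta,rv_z)$ lies in ordinary Lagrange spaces, with local linear constraints at the boundary. The space $V_h^n$ contains all continuous piecewise $\mathbb P_k$ fields that satisfy the boundary conditions. The space $Q_h$ contains all piecewise $\mathbb P_{k-1}$ functions.

The discrete solution $(u_h,p_h)$ is the Galerkin solution of (2.1) in $V_h^n\times Q_h^n$. The shape functions are rational. As in the analysis of [1], all integrals are taken exactly.

Throughout, the constants in $\lesssim$ and $\simeq$ depend only on $\Omega$, $k$ and the smallest angle of $\mathcal T$. **They do not depend on $n$, $\nu$ or $h$.** Quasi-uniformity is not assumed.

**Theorem 1 (axisymmetric flow).** Let $n=0$. For every $f$ the discrete solution exists, is unique, and satisfies $\operatorname{div}_0u_h=0$. Moreover

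$$|u-u_h|_1\lesssim\min_{v\in V_h^0}|u-v|_1,\qquad \|p-p_h\|\lesssim\min_{q\in Q_h^0}\|p-q\|+\nu|u-u_h|_1. \tag{2.3}$$

If $\check u\in H^{s+1}(D)^3$ for an integer $1\le s\le k$, then

$$|u-u_h|_1^2\lesssim\sum_{T\in\mathcal T}h_T^{2s}|u|_{s+1,T}^2. \tag{2.4}$$

If $u_\theta=0$ and $u\in W^{k+2,\infty}(\Omega)^3$, then

$$|u-u_h|_1\lesssim h^{k+1}(1+|\log h|)^{1/2}\|u\|_{W^{k+2,\infty}(\Omega)}. \tag{2.5}$$

For the next result let $V=\{v\in V^0:v_\theta=0\}$. Let $X_h\subset V$ be the Bernardi–Raugel space on $\mathcal T$, consisting of continuous piecewise linear fields plus normal quadratic edge bubbles. Let $M_h\subset Q^0$ consist of the piecewise constants on $\mathcal T$. Let $\pi_0$ take the $r$-weighted mean on each $T\in\mathcal T$.

**Theorem 2 (Bernardi–Raugel unknowns).** There is a linear map $E:X_h\to V$, acting triangle by triangle, such that $rEv$ is piecewise cubic on $\mathcal K$ and $\operatorname{div}_0Ev=\pi_0\operatorname{div}_0v$, and such that the following holds. Put

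$$a_h(w,v)=a(Ew,Ev)+a(w-Ew,\,v-Ev).$$

Let $(u,p)\in V\times Q^0$ be the solution for an arbitrary load $f\in V^*$. Then the problem

$$\nu a_h(u_h,v)-(p_h,\operatorname{div}_0v)=\langle f,Ev\rangle,\qquad (\operatorname{div}_0u_h,q)=0\qquad\forall(v,q)\in X_h\times M_h$$

has a unique solution in $X_h\times M_h$. The field $Eu_h$ is exactly divergence-free, and

$$|u-u_h|_1+|u-Eu_h|_1+\nu^{-1}\|\pi_0p-p_h\|\lesssim\min_{v\in X_h}|u-v|_1. \tag{2.6}$$

For general $n$, define a piecewise constant function $\kappa$ by

$$\kappa_T=\max(|n|-k-1,\,0)\,h_T/r_T .$$

It is large where the azimuthal wavelength is much shorter than the mesh size. Define also a local projection $\Lambda$ by

$$\Lambda q|_T\in\mathbb P_{k-1}(T),\qquad\int_T(\Lambda q-q)\,\mu_T\,\overline\varphi=0\quad\forall\varphi\in\mathbb P_{k-1}(T).$$

**Theorem 3 (all modes).** For every $n\in\mathbb Z$ and every $f$, the Galerkin solution in $V_h^n\times Q_h^n$ exists and is unique. Its velocity is the $a$-orthogonal projection of $u$ onto $\{v\in V_h^n:\operatorname{div}_nv=0\}$, and

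$$|u-u_h|_1^2\lesssim\min_{v\in V_h^n}\sum_{T\in\mathcal T}(1+\kappa_T)^2|u-v|_{1,T}^2. \tag{2.7}$$

Estimate (2.4) holds for every $n$, with no factor $\kappa_T$. The pressure satisfies

$$\|p-\Lambda p_h\|\lesssim\min_{\varphi\in\mathbb P_{k-1}(\mathcal T)}\|p-\varphi\|+\nu|u-u_h|_1, \tag{2.8}$$

where $\mathbb P_{k-1}(\mathcal T)$ denotes the discontinuous piecewise polynomials.

**Corollary 4 (three-dimensional flow).** Let $(U,P)\in H_0^1(D)^3\times L_0^2(D)$ solve the Stokes problem with a load in $H^{-1}(D)^3$, with no symmetry assumed. Let $U_{h,N}$ and $P_{h,N}$ be the Fourier sums over $|n|\le N$ with coefficients $u_h^n$ and $\Lambda p_h^n$. Then $U_{h,N}\in H^1_0(D)^3$ and $\operatorname{div}U_{h,N}=0$. For $N\ge k+1$ and integers $1\le s\le k$,

$$|U-U_{h,N}|_{H^1(D)}\lesssim(h^s+N^{-s})\,|U|_{H^{s+1}(D)},$$

$$\|P-P_{h,N}\|_{L^2(D)}\lesssim(h^s+N^{-s})\big(\nu|U|_{H^{s+1}(D)}+|P|_{H^s(D)}\big),$$

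whenever the respective right-hand side is finite. No relation between $h$ and $N$ is required.

## 3. Weighted estimates

**Lemma 5.** Let $S$ be a triangle of $\mathcal T$ or $\mathcal K$, and let $\rho_S$ be the sum of the barycentric coordinates of its vertices off the axis. Then

$$h_S\lesssim r_S,\qquad r\simeq r_S\rho_S\quad\text{on }S.$$

If $S$ meets $\Gamma_0$, then $r_S\le h_S$ and $\operatorname{dist}(x,S\cap\Gamma_0)\lesssim r(x)$ for $x\in S$. Triangles that meet have comparable $h_S$ and comparable $r_S$.

*Proof.* Both meshes are shape-regular, so triangles that meet have comparable diameters. We claim that $r(b)\gtrsim h_S$ for each vertex $b$ of $S$ off the axis. There are three cases.

- If $b$ is an interior vertex, its patch contains a disc centred at $b$ of radius $\simeq h_S$.
- If $b$ lies on a side of $\Omega$ that misses the axis, then $r(b)\gtrsim1$.
- Otherwise $b$ lies on a side with an endpoint $b'$ on the axis. Then $r(b)\simeq|b-b'|$, and $[b,b']$ contains a mesh edge ending at $b$.

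This proves the claim. Since $r_S\le r(b)+h_S$, we get $r(b)\simeq r_S$, and hence $r\simeq r_S\rho_S$. The remaining assertions follow from $\operatorname{dist}(x,S\cap\Gamma_0)\le h_S\rho_S(x)$, and from $r_{S'}\le r_S+h_{S'}$ when $S'$ meets $S$. ∎

In particular $\mu_T\lesssim r/r_T$, and the operator norm $|J_n|=|n|+1$ satisfies

$$|J_n|\,h_T/r_T\lesssim1+\kappa_T. \tag{3.1}$$

Let $\langle w\rangle_T$ be the $r$-weighted mean of $w$ on $T$. Let $\mathcal I_j$ be Lagrange interpolation of degree $j$ on $\mathcal T$. Estimates of the following type go back to [12, 4].

**Lemma 6.** For $T\in\mathcal T$ and $1\le s\le k$,

$$\|w-\langle w\rangle_T\|_T\lesssim h_T\|\nabla w\|_T,\qquad \min_{\varphi\in\mathbb P_{s-1}}\|w-\varphi\|_T\lesssim h_T^s\|\nabla^sw\|_T, \tag{3.2}$$

$$r_T\int_T|w|^2+h_T\int_{\partial T}r|w|^2\lesssim\|w\|_T^2+h_T^2\|\nabla w\|_T^2. \tag{3.3}$$

If $v\in V^n$, $\check v\in H^{s+1}(D)^3$ and $s\le j\le k$, then $\mathcal I_jv\in V_h^n$ and

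$$h_T^{-1}\|v-\mathcal I_jv\|_T+(1+\kappa_T)^{-1}|v-\mathcal I_jv|_{1,T}\lesssim h_T^s|v|_{s+1,T}. \tag{3.4}$$

*Proof.* Map $T$ affinely to a reference triangle $\hat T$. By Lemma 5, the weight $r/r_T$ becomes equivalent to one of finitely many affine functions $\hat\rho$. The $\hat\rho$-weighted Sobolev norms on $\hat T$ are the ordinary Sobolev norms of $t$-independent functions on the convex polyhedron

$$G=\{(x,t):x\in\hat T,\ 0<t<\hat\rho(x)\}\subset\mathbb R^3 .$$

Subtract from $\hat w$ the polynomial in $x$ whose derivatives up to a given order have the same means on $G$ as those of $\hat w$. Repeated use of the Poincaré inequality on $G$ gives the Bramble–Hilbert estimate, and hence (3.2). The trace theorem on the bottom face and the vertical faces of $G$ gives (3.3).

Since $H^2(G)\subset C^{0,1/2}(\overline G)$, the error $e=w-\mathcal I_jw$ satisfies $\|\hat e\|_{H^2(G)}\lesssim|\hat w|_{H^{s+1}(G)}$. If $w$ vanishes on $T\cap\Gamma_0$, so does $e$, and Hölder continuity gives $|\hat e|^2\lesssim\hat\rho\,\|\hat e\|^2_{H^2(G)}$. Scaling back yields

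$$h_T^{-1}\|e\|_T+\|\nabla e\|_T\lesssim h_T^s\|\nabla^{s+1}w\|_T,$$

and, if $w=0$ on $T\cap\Gamma_0$,

$$\|e/r\|_T\lesssim r_T^{-1}h_T^{s+1}\|\nabla^{s+1}w\|_T.$$

The field $v$ is continuous because $H^2(D)\subset C(\overline D)$. It vanishes on $\Gamma$, and $\|r^{-1}J_nv\|<\infty$ forces $J_nv=0$ on $\Gamma_0$. Hence $\mathcal I_jv\in V_h^n$. To obtain (3.4), apply the first estimate to $v$ and the second to $J_nv$, and use (3.1). ∎

**Lemma 7.** For scalar or vector $w$ and $0\le j\le k$,

$$\kappa_T|w|_{j,T}\le h_T|w|_{j+1,T}. \tag{3.5}$$

*Proof.* The Cartesian components of $\check w$ have angular frequencies in $\{n-1,n,n+1\}$. Each Cartesian derivative changes a frequency by at most one. So all frequencies in $\nabla_x^j\check w$ have modulus at least $|n|-k-1$. Apply Parseval's identity on circles about the axis, and use $|\partial_\theta g|\le r_T|\nabla_xg|$ on $\check T$. ∎

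Let $S_h$ be the space of continuous piecewise $\mathbb P_k$ functions on $\mathcal K$.

**Lemma 8.**

(a) Let $K\in\mathcal K$, let $m\in\mathbb P_{k+1}(K)$ vanish on $K\cap\Gamma_0$, and put $M=\max_K|m|$. Then $|m/r|\lesssim M/r_K$. If $\nabla m$ also vanishes on $K\cap\Gamma_0$, then $m/r$ is Lipschitz on $K$, vanishes on $K\cap\Gamma_0$, and satisfies $|\nabla(m/r)|\lesssim M/(r_Kh_K)$.

(b) We have $V_h^n\subset V^n$ and $\operatorname{div}_nV_h^n\subset Q_h^n$. For $T\in\mathcal T$,

$$\|w\|_T\simeq r_T^{1/2}h_T\|w\|_{L^\infty(T)}\qquad\text{for }w\text{ in }V_h^n,\ Q_h\text{ or }S_h, \tag{3.6}$$

$$|v|_{1,T}\lesssim(1+\kappa_T)\,h_T^{-1}\|v\|_T\qquad\text{for }v\in V_h^n. \tag{3.7}$$

*Proof.* (a) Polynomial inverse estimates give $|\nabla^jm|\lesssim Mh_K^{-j}$. If $K$ misses the axis, use $r\simeq r_K\gtrsim h_K$. Otherwise $r_K\simeq h_K$, and we expand $m$ about the nearest point of $K\cap\Gamma_0$. By Lemma 5 this gives $|m|\lesssim Mr/h_K$ under the first hypothesis, and $|m|+r|\nabla m|\lesssim Mr^2/h_K^2$ under the second.

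(b) Apply (a) to the piecewise polynomial $rw$:

$$r_T\|w\|_{L^\infty(T)}\lesssim\|rw\|_{L^\infty(T)}\lesssim h_T^{-1}\|rw\|_{L^2(T)}\le h_T^{-1}r_T^{1/2}\|w\|_T.$$

The reverse inequality in (3.6) is immediate.

Next, every $v\in V_h^n$ satisfies $|\nabla v|\lesssim h_K^{-1}\|v\|_{L^\infty(K)}$ on each $K\in\mathcal K$:

- If $K$ misses the axis, apply (a) to $rv$.
- If $K$ has an edge on the axis, then $r$ divides $rv$, so $v$ is a polynomial.
- If $K\cap\Gamma_0=\{b\}$, then continuity makes the polynomial $r(v-v(b))$ of size $o(|x-b|)$. So the second part of (a) applies to it.

Since $J_nv=0$ on $\Gamma_0$, Lemma 5 now gives $|J_nv|/r\lesssim|J_n|\,r_T^{-1}\|v\|_{L^\infty(T)}$ on $T$. Together with (3.1) and (3.6), this proves (3.7) and $v\in V^n$. Finally, $\operatorname{div}_nv$ is bounded and $r\operatorname{div}_nv$ is piecewise $\mathbb P_k$. For $n=0$ its weighted mean vanishes by Gauss' theorem. ∎

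## 4. A local right inverse of the divergence

We use the following planar result [8, Theorem 3.1].

> Let $g$ be piecewise $\mathbb P_k$ on the barycentric split of a triangle $T$, with $\int_Tg=0$. Then there is a continuous piecewise $\mathbb P_{k+1}$ field $m=(m_r,m_z)$ with $m|_{\partial T}=0$, $\partial_rm_r+\partial_zm_z=g$ and $\|\nabla m\|_{L^2(T)}\le C\|g\|_{L^2(T)}$. The constant depends only on $k$ and the shape regularity of $T$.

Taking the solution of least norm makes $m$ linear in $g$.

**Lemma 9.** Let $T\in\mathcal T$ and $q\in Q_h$ with $\int_Tqr=0$. There is a field $B_Tq$, linear in $q|_T$, supported in $T$ and with zero $\theta$-component, such that for every $n$

$$B_Tq\in V_h^n,\qquad\operatorname{div}_nB_Tq=q\ \text{ on }T,\qquad|B_Tq|_{1,T}\lesssim(1+\kappa_T)\|q\|_T .$$

*Proof.* Put $g=rq$. As $q$ is bounded, $g|_K$ vanishes on $K\cap\Gamma_0$ for each subtriangle $K$. Let $m$ be the field from the quoted result. By scaling,

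$$\|m\|_{L^\infty(T)}\lesssim h_T\|g\|_{L^\infty(T)}. \tag{4.1}$$

We will arrange that $\nabla(m|_K)=0$ on $K\cap\Gamma_0$ for each subtriangle $K$.

*Vertices on the axis.* Let $b\in\Gamma_0$ be a vertex of $T$, and let $K,K'$ be the two subtriangles containing it. Since $m$ vanishes on $\partial T$, we can write $m=\mu_T\xi$ with $\xi$ continuous and piecewise polynomial. Evaluating the divergence at $b$ gives

$$\xi(b)\cdot\nabla\mu_T|_K=\xi(b)\cdot\nabla\mu_T|_{K'}=0.$$

These two gradients are normal to different edges of $T$, so $\xi(b)=0$. Hence $\nabla m(b)=0$ from both sides.

*An edge on the axis.* Let $\lambda_0,\lambda_1,\lambda_2$ be the barycentric coordinates of $T$, and suppose that $F=\{\lambda_0=0\}$ lies in $\Gamma_0$. Then $\lambda_0=r/r_T$. On $F$ we have $\partial_zm=0$, and therefore $\partial_rm_r=g=0$. The remaining derivative $\partial_rm_z$ vanishes at both ends of $F$, by the previous paragraph. Thus

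$$\partial_rm_z=\lambda_1\lambda_2\,\tau(\lambda_1)\quad\text{on }F,\qquad\tau\in\mathbb P_{k-2},\qquad\|\tau\|_{L^\infty(0,1)}\lesssim h_T^{-1}\|m\|_{L^\infty(T)}.$$

Let $K_i$ be the subtriangle on which $\lambda_i$ is the smallest coordinate. Define $\psi=\psi_i$ on $K_i$, where

$$\psi_0=\lambda_0^2\big(6\lambda_1\lambda_2-4\lambda_0(\lambda_1+\lambda_2)+3\lambda_0^2\big),\qquad\psi_1=\lambda_1^3(2\lambda_2-\lambda_1),\qquad\psi_2=\lambda_2^3(2\lambda_1-\lambda_2).$$

Expanding shows that

$$\psi_0-\psi_1=(\lambda_0-\lambda_1)^2\big(3\lambda_0^2+2\lambda_0\lambda_1+\lambda_1^2-2\lambda_2(2\lambda_0+\lambda_1)\big),$$

$$\psi_1-\psi_2=-(\lambda_1-\lambda_2)^3(\lambda_1+\lambda_2).$$

The formula for $\psi_0-\psi_2$ follows by exchanging the indices 1 and 2. Hence $\psi\in C^1(T)$. Since $\lambda_i^2$ divides $\psi_i$, both $\psi$ and $\nabla\psi$ vanish on $\partial T$.

Put $\phi=r_T^2\,\tau(\lambda_1)\,\psi/12$. It is piecewise $\mathbb P_{k+2}$, and $\partial_r^2\phi=\lambda_1\lambda_2\tau(\lambda_1)$ on $F$. Replace $m$ by $m-(-\partial_z\phi,\partial_r\phi)$. This preserves continuity, the degree, the boundary values, the divergence and (4.1). So the vanishing properties already proved still hold, and now also $\partial_rm_z=0$ on $F$.

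*Conclusion.* Set $B_Tq=(m_r/r,\,0,\,m_z/r)$ on $T$, and zero elsewhere. By Lemma 8(a), this field is continuous and vanishes on all of $\partial T$. So it lies in $V_h^n$, and its divergence on $T$ is $g/r=q$. Lemma 8(a) and (4.1) give $\|B_Tq\|_{L^\infty(T)}\lesssim h_T\|q\|_{L^\infty(T)}$. Now apply (3.6) and (3.7). ∎

## 5. A global right inverse

Call $T\in\mathcal T$ *resolved* if $\kappa_T\le1$, and *active* if it meets a resolved triangle. By Lemma 5, $\kappa_T\lesssim1$ on active triangles. For $|n|\le k+1$ every triangle is resolved.

Define $\chi:S_h\to S_h$ by keeping the values at the Lagrange nodes that lie in a resolved triangle, and setting all other nodal values to zero. Then:

- $\chi v=v$ on resolved triangles;
- $\chi v=0$ on triangles that are not active;
- $\|\chi v\|_{L^\infty(T)}\lesssim\|v\|_{L^\infty(T)}$ on every triangle.

Applied componentwise, $\chi$ maps $S_h^3\cap V_h^n$ into itself. For $v$ in this space, $w\in V^n$ and $T$ unresolved,

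$$(1+\kappa_T)|\chi v|_{1,T}\lesssim h_T^{-1}\|v\|_T\le h_T^{-1}\|w-v\|_T+|w|_{1,T}. \tag{5.1}$$

The first inequality follows from (3.6) and (3.7), since only active triangles matter. The second follows from (3.5) with $j=0$.

Let $\mathring Q_h=\{g/r:g\in S_h,\ g|_{\partial\Omega}=0\}$. By Lemma 8(a), this is a subspace of $Q_h$.

**Proposition 10.**

(a) For every $q\in Q_h^n$ there is $v\in V_h^n$ with $\operatorname{div}_nv=q$ and $|v|_1\lesssim\|(1+\kappa)q\|$.

(b) If $n\ne0$ and $q\in\mathring Q_h$, then $v$ can be chosen with $|v|_1\lesssim\|q\|$.

(c) For every $q\in M_h$ there is $v\in X_h$ with $\pi_0\operatorname{div}_0v=q$ and $|v|_1\lesssim\|q\|$.

*Proof of (a).* Take $w$ from (2.2). Let $\omega_T$ be the union of the triangles of $\mathcal T$ that meet $T$.

**Step 1: a piecewise linear approximation.** Let $\Pi$ be the orthogonal projection of $\mathbb C^3$ onto $\ker J_n$. For each vertex $b$ of $\mathcal T$, choose a triangle $T_b\ni b$. Define $v_0\in V_h^n$, continuous and piecewise linear on $\mathcal T$, by

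$$v_0(b)=\begin{cases}0,&b\in\Gamma,\\ \Pi\langle w\rangle_{T_b},&b\in\Gamma_0\setminus\Gamma,\\ \langle w\rangle_{T_b},&\text{otherwise.}\end{cases}$$

We claim that for each vertex $b$ of $T$,

$$r_T^{1/2}|v_0(b)-\langle w\rangle_T|\lesssim|w|_{1,\omega_T}. \tag{5.2}$$

If $F\not\subset\Gamma_0$ is an edge of $T$, then $\int_Fr\simeq r_Th_T$. By (3.2) and (3.3), the $r$-weighted mean on $F$ therefore satisfies

$$r_T^{1/2}|\langle w\rangle_F-\langle w\rangle_T|\lesssim\|\nabla w\|_T.$$

Chain this estimate across the interior edges at $b$. This proves (5.2) for interior vertices. It also proves it for $b\in\Gamma$, because $\langle w\rangle_F=0$ for $F\subset\Gamma$.

For $b\in\Gamma_0\setminus\Gamma$ we must also bound $(I-\Pi)\langle w\rangle_T$. The nonzero eigenvalues of $J_n$ have modulus at least one, and $r\le h_T$ on $T$. Hence

$$r_T^{1/2}h_T|(I-\Pi)\langle w\rangle_T|\lesssim\|J_nw\|_T\le h_T|w|_{1,T}.$$

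This completes the proof of (5.2). With (3.2) we obtain

$$h_T^{-1}\|w-v_0\|_T+\|\nabla v_0\|_T\lesssim|w|_{1,\omega_T}. \tag{5.3}$$

Now let $T$ be resolved. If $T$ meets the axis, then $J_nv_0$ is affine and vanishes on $T\cap\Gamma_0$. So Lemma 5 and (3.1) give $\|r^{-1}J_nv_0\|_T\lesssim\|\nabla v_0\|_T$. If $T$ misses the axis, (3.1) gives $\|r^{-1}J_n(w-v_0)\|_T\lesssim h_T^{-1}\|w-v_0\|_T$. In both cases $|v_0|_{1,T}\lesssim|w|_{1,\omega_T}$.

On unresolved triangles use (5.1) and (5.3). Summing over $T$ gives $|\chi v_0|_1\lesssim|w|_1$.

**Step 2: edge fluxes.** Consider each interior edge $F$ of $\mathcal T$ that belongs to a resolved triangle $T$. Let $\eta_F$ be a unit normal in the $(r,z)$-plane. Let $\beta_F$ be the product of the hat functions on $\mathcal T$ of the two ends of $F$. Then $\beta_F\eta_F\in V_h^n$, because $k\geq2$. Put

$$v_1=\chi v_0+\sum_Fc_F\beta_F\eta_F,\qquad c_F=\frac{\int_Fr(w-v_0)\cdot\eta_F}{\int_Fr\beta_F}.$$

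The denominator is $\simeq r_Th_T$, so (3.3) and (5.3) give $r_T^{1/2}|c_F|\lesssim|w|_{1,\omega_T}$. Both triangles at $F$ are active. By (3.6) and (3.7),

$$|v_1|_1\lesssim|w|_1\lesssim\|q\|.$$

The field $v_1$ is supported in active triangles. Therefore $q_1=q-\operatorname{div}_nv_1$ satisfies

$$\|(1+\kappa)q_1\|\lesssim\|(1+\kappa)q\|. \tag{5.4}$$

By (3.3), $w\in L^2(T)^3$. So $rw\in H^1(T)^3$, with zero trace on any axis edge. The flux of $r(w-v_1)$ through every edge of a resolved triangle vanishes: by construction for interior edges, and by the boundary conditions otherwise. Gauss' theorem gives

$$\int_Tq_1r=in\int_T(w-v_0)_\theta\qquad\text{for resolved }T. \tag{5.5}$$

**Step 3: element means.** If $n=0$, then (5.5) shows that $\int_Tq_1r=0$ for all $T$, and we set $v_2=0$. If $n\ne0$, set

$$v_2=\sum_Tc_T\,(0,\mu_T,0),\qquad c_T=\frac{\int_Tq_1r}{in\int_T\mu_T}.$$

Then $|nc_T|\lesssim r_T^{1/2}h_T^{-1}\|q_1\|_T$. Since $\mu_T/r\lesssim1/r_T$, we get

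$$\|\operatorname{div}_nv_2\|_T\lesssim\|q_1\|_T. \tag{5.6}$$

By (3.6) and (3.7), $|v_2|_{1,T}\lesssim(1+\kappa_T)r_T^{1/2}|c_T|$. If $T$ is unresolved, this gives

$$|v_2|_{1,T}\lesssim\frac{\kappa_Tr_T}{|n|h_T}\|q_1\|_T\le\|q_1\|_T.$$

If $T$ is resolved, then (5.5), (3.3) and (5.3) give

$$r_T^{1/2}|c_T|\lesssim r_T^{1/2}h_T^{-1}\|w-v_0\|_{L^2(T)}\lesssim|w|_{1,\omega_T}.$$

Hence $|v_2|_1\lesssim\|q\|$.

**Step 4: the remainder.** The function $q_2=q_1-\operatorname{div}_nv_2$ lies in $Q_h$ and has zero weighted mean on each $T$. Put

$$v=v_1+v_2+\sum_TB_Tq_2.$$

Then $\operatorname{div}_nv=q$. The bound follows from Lemma 9, (5.4) and (5.6).

*Proof of (b).* Write $q=g/r$ and put $q'=(\chi g)/r$. Lemma 8(a) and (3.6) give $\|q'\|_T\lesssim\|q\|_T$. As $q'$ is supported in active triangles, part (a) gives $v'\in V_h^n$ with $\operatorname{div}_nv'=q'$ and $|v'|_1\lesssim\|q\|$.

The field $v''=(0,\,(g-\chi g)/(in),\,0)$ lies in $V_h^n$ and has divergence $q-q'$. It vanishes on resolved triangles. On the others, (3.7) gives

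$$|v''|_{1,T}\lesssim\frac{\kappa_Tr_T}{|n|h_T}\|q-q'\|_T\lesssim\|q\|_T.$$

Take $v=v'+v''$.

*Proof of (c).* For $n=0$ the operator $\chi$ is the identity. Take $v_1$ from Step 2 and discard its $\theta$-component. The result lies in $X_h$, and (5.5) gives the claim. ∎

**Remark.** For $n\neq0$ put $W_h^n=\{v\in V_h^n:\operatorname{div}_nv\in\mathring Q_h\}$. By (b), $(W_h^n,\mathring Q_h)$ is an exactly divergence-free pair whose inf-sup constant is bounded below independently of $h$ and $n$. It has the same divergence-free subspace as $V_h^n$, so it produces the same velocity.

## 6. Proofs of the main results

### Proof of Theorem 3

By Lemma 8(b) and Proposition 10(a), $\operatorname{div}_nV_h^n=Q_h^n$. Since $a$ is an inner product, the discrete problem is uniquely solvable, and $\operatorname{div}_nu_h=0$. Subtracting the discrete equation from the continuous one gives

$$\nu a(u-u_h,v)=(p-p_h,\operatorname{div}_nv)\qquad\forall v\in V_h^n. \tag{6.1}$$

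Taking $v$ divergence-free shows that $u_h$ is the asserted orthogonal projection.

*Proof of (2.7).* Let $v\in V_h^n$. Proposition 10(a) gives $v'\in V_h^n$ with $\operatorname{div}_nv'=\operatorname{div}_nv=\operatorname{div}_n(v-u)$ and

$$|v'|_1^2\lesssim\sum_T(1+\kappa_T)^2|u-v|_{1,T}^2.$$

The field $v-v'$ is divergence-free, so $|u-u_h|_1\le|u-v|_1+|v'|_1$.

*Proof of (2.4).* Take $v=\chi\mathcal I_ku$ in (2.7). On resolved triangles, (3.4) gives the required bound directly. On an unresolved triangle, $s$ applications of (3.5) give

$$(1+\kappa_T)|u|_{1,T}\le2\kappa_T^s|u|_{1,T}\le2h_T^s|u|_{s+1,T}.$$

By (5.1), (3.4) and this estimate,

$$(1+\kappa_T)|v|_{1,T}\lesssim h_T^{-1}\|u-\mathcal I_ku\|_T+|u|_{1,T}\lesssim h_T^s|u|_{s+1,T}.$$

Summing the squares proves (2.4) for every $n$.

*Proof of (2.8).* For $\varphi\in\mathbb P_{k-1}(\mathcal T)$, define $\tilde\varphi\in\mathring Q_h$ by $\tilde\varphi|_T=r_T\mu_T\varphi/r$. For every $q$ with $\|q\|<\infty$ we have

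$$\|\tilde\varphi\|_T\lesssim\|\varphi\|_T,\qquad(\varphi,\tilde\varphi)_T=r_T\int_T\mu_T|\varphi|^2\simeq\|\varphi\|_T^2,\qquad(\Lambda q,\tilde\varphi)=(q,\tilde\varphi).$$

Taking $\varphi=\Lambda q$ gives $\|\Lambda q\|\lesssim\|q\|$. As $\Lambda$ is a projection, $\|p-\Lambda p\|\lesssim\min_\varphi\|p-\varphi\|$.

Now take $\varphi=\Lambda(p-p_h)$, so that $\|\varphi\|^2\lesssim|(p-p_h,\tilde\varphi)|$. If $n\ne0$, then Proposition 10(b) and (6.1) give

$$|(p-p_h,\tilde\varphi)|\lesssim\nu|u-u_h|_1\|\varphi\|. \tag{6.2}$$

If $n=0$, let $\pi_h$ be the orthogonal projection onto $Q_h$. Since $Q_h$ contains the constants, $\pi_hp-p_h\in Q_h^0$. Here $\kappa=0$, so Proposition 10(a) and (6.1) give

$$\|\pi_hp-p_h\|\lesssim\nu|u-u_h|_1. \tag{6.3}$$

This implies (6.2) again, because $\tilde\varphi\in Q_h$. In both cases $\|\Lambda(p-p_h)\|\lesssim\nu|u-u_h|_1$, and (2.8) follows. ∎

### Proof of Theorem 1

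For $n=0$ we have $\kappa=0$. So Theorem 3 and (6.3) give everything except (2.5).

To prove (2.5), normalize $\|u\|_{W^{k+2,\infty}}=1$ and put $e=u-\mathcal I_ku$. Then $|e|+h_T|\nabla e|\lesssim h_T^{k+1}$ on each $T$.

Call a triangle of $\mathcal T$ an *axis triangle* if it meets $\Gamma_0$. Let $m$ be the continuous piecewise $\mathbb P_{k+1}$ field on $\mathcal T$ that vanishes at the Lagrange nodes of axis triangles and equals $re$ at all other nodes. Put $v=\mathcal I_ku+m/r$. Since $u_\theta=0$, we have $v\in V_h^0$. Put

$$\delta=|\nabla(u-v)|+|u_r-v_r|/r.$$

We have $\delta\lesssim h_T^k$ on every $T$. On axis triangles this holds because $m=0$ and $e_r$ vanishes on $\Gamma_0$. Elsewhere it holds because $r\simeq r_T\gtrsim h_T$ and $|m|\lesssim r_Th_T^{k+1}$.

If $T$ meets an axis triangle, then $r_T\simeq h_T$, so $\delta\lesssim h_T^{k+1}/r_T$. Otherwise $rv=\mathcal I_{k+1}(ru)$ on $T$. Then $d=r(u-v)$ satisfies $|d|+h_T|\nabla d|\lesssim h_T^{k+2}$, and again $\delta\lesssim h_T^{k+1}/r_T$.

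Thus $\delta\lesssim h^k\min(1,h/r)$ everywhere, and

$$|u-v|_1^2\lesssim h^{2k}\int_\Omega\min(1,h/r)^2\,r\lesssim h^{2k+2}(1+|\log h|).$$

Now apply (2.3). ∎

### Proof of Theorem 2

Take $k=2$, so that $X_h\subset V_h^0$. For $v\in X_h$ define

$$Rv=\sum_TB_T(\operatorname{div}_0v-\pi_0\operatorname{div}_0v),\qquad Ev=v-Rv.$$

By Lemma 9, $E$ is local, $rEv$ is piecewise cubic, and $\operatorname{div}_0Ev=\pi_0\operatorname{div}_0v$. Since $\operatorname{div}_0u=0$,

$$|Rv|_1\lesssim\|\operatorname{div}_0v\|\lesssim|u-v|_1. \tag{6.4}$$

We have $|v|_1^2\le2a_h(v,v)$. Together with Proposition 10(c), this gives unique solvability.

Let $Z_h=\{v\in X_h:\pi_0\operatorname{div}_0v=0\}$. Then $u_h\in Z_h$, and $E$ maps $Z_h$ to divergence-free fields. For $y\in Z_h$ put $w=u_h-y$. Then $a_h(u_h,w)=\nu^{-1}\langle f,Ew\rangle=a(u,Ew)$, so

$$a_h(w,w)=a(u-Ey,Ew)-a(Ry,Rw).$$

The Cauchy–Schwarz inequality and (6.4) give

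$$a_h(w,w)\le|u-Ey|_1^2+|Ry|_1^2\lesssim|u-y|_1^2.$$

Hence $|u-u_h|_1\lesssim\min_{y\in Z_h}|u-y|_1$.

For any $v\in X_h$, apply Proposition 10(c) to $\pi_0\operatorname{div}_0v=\pi_0\operatorname{div}_0(v-u)$. This gives $y\in Z_h$ with $|v-y|_1\lesssim|u-v|_1$, which proves the bound on the first term of (2.6). The second term follows from (6.4) with $v=u_h$.

For the pressure, note that $(\pi_0p,\operatorname{div}_0v)=(p,\operatorname{div}_0Ev)$. Therefore

$$(\pi_0p-p_h,\operatorname{div}_0v)=\nu a(u-Eu_h,Ev)-\nu a(Ru_h,Rv)\qquad\forall v\in X_h.$$

Choose $v$ by Proposition 10(c) with $q=\pi_0p-p_h$. The bound follows from (6.4), the velocity estimates, and $|Ev|_1+|Rv|_1\lesssim|v|_1$. ∎

### Proof of Corollary 4

Each mode of $U_{h,N}$ is conforming and divergence-free. Rotations about the axis preserve the $H^j(D)$ seminorms, so different modes are orthogonal in each of them. Thus $|U|_{H^j(D)}^2=2\pi\sum_n|u^n|_j^2$, and likewise for $P$.

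For $|n|\le N$, sum the squares of (2.4) and (2.8), using (3.2) for the pressure. All constants are independent of $n$.

For $|n|>N\ge k+1$ we have $|n|-k-1\ge N/(k+1)$. Since $r_T\lesssim1$, repeated use of (3.5) gives

$$|u^n|_1\lesssim N^{-s}|u^n|_{s+1},\qquad\|p^n\|\lesssim N^{-s}|p^n|_s.$$

Summing the squares over $|n|>N$ completes the proof. ∎

## References

[1] P. L. Lederer, C. Lehrenfeld, C. Merdon, T. van Beeck, *Pressure-robustness for the axisymmetric Stokes problem by velocity reconstruction*, arXiv:2603.01030 (2026).

[2] B. Bernstein, K. A. Feigl, E. T. Olsen, *A first-order exactly incompressible finite element for axisymmetric fluid flow*, SIAM J. Numer. Anal. 33 (1996).

[3] N. Abdellatif, C. Bernardi, *A new formulation of the Stokes problem in a cylinder, and its spectral discretization*, ESAIM: M2AN 38 (2004), 781–810.

[4] Z. Belhachmi, C. Bernardi, S. Deparis, *Weighted Clément operator and application to the finite element discretization of the axisymmetric Stokes problem*, Numer. Math. 105 (2006), 217–247.

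[5] Y.-J. Lee, H. Li, *Axisymmetric Stokes equations in polygonal domains: regularity and finite element approximations*, arXiv:1206.4379 (2012).

[6] Z. Belhachmi, C. Bernardi, S. Deparis, F. Hecht, *A truncated Fourier/finite element discretization of the Stokes equations in an axisymmetric domain*, Math. Models Methods Appl. Sci. 16 (2006), 233–263.

[7] D. N. Arnold, J. Qin, *Quadratic velocity/linear pressure Stokes elements*, in Advances in Computer Methods for Partial Differential Equations VII (1992), 28–34.

[8] J. Guzmán, M. Neilan, *Inf-sup stable finite elements on barycentric refinements producing divergence-free approximations in arbitrary dimensions*, SIAM J. Numer. Anal. 56 (2018); arXiv:1710.08044.

[9] C. Kreuzer, P. Zanotti, *Quasi-optimal and pressure robust discretizations of the Stokes equations by new augmented Lagrangian formulations*, IMA J. Numer. Anal. 40 (2020); arXiv:1902.03313.

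[10] C. Bernardi, M. Dauge, Y. Maday, *Spectral Methods for Axisymmetric Domains*, Gauthier-Villars and North-Holland, 1999.

[11] N. Ericsson, *A framework for approximation of the Stokes equations in an axisymmetric domain*, Comput. Methods Appl. Math. 21 (2021), 791–810.

[12] B. Mercier, G. Raugel, *Résolution d'un problème aux limites dans un ouvert axisymétrique par éléments finis en r, z et séries de Fourier en θ*, RAIRO Anal. Numér. 16 (1982), 405–461.
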